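\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}
\nolinenumbers
\hideLIPIcs

\usepackage{tikz}
\tikzset{tr/.style={line width=1.6pt},vx/.style={circle,fill,inner sep=1.3pt}}

\title{A short proof for the density of 5-planar graphs}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Mathematics of computing~Graph theory}
\keywords{$k$-planar graphs, edge density, topological graphs}

\begin{document}

\maketitle

\begin{abstract}
A drawing of a graph is $k$-planar if each of its edges takes part in at most $k$ crossings. How many edges such a drawing can have is a basic question of graph drawing, and the known answers for $k\ge 4$ rest on elaborate discharging arguments. For $k=5$, B\"ungener, Franz, Kaufmann and Pfister proved that a simple drawing on $n$ vertices has at most $7(n-2)$ edges.

We give a short proof of this theorem that needs no discharging. We show that every simple $5$-planar drawing with a crossing contains a tree of edge segments that has $s$ leaves and meets at most $3s-7$ edges, for some $s$. The tree is found by adding one piece of an edge at a time. Replacing such trees by stars leaves a plane graph, and Euler's formula gives the bound.

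\subparagraph{Generative AI Declaration}
This article, including its proof, was generated by an AI model.
\end{abstract}

\section{Introduction}

By Euler's formula, a graph on $n\ge3$ vertices that is drawn without crossings has at most $3n-6$ edges. The study of \emph{beyond planarity} asks what remains of this bound when some crossings are permitted. A much studied relaxation is \emph{$k$-planarity}, which permits up to $k$ crossings on every edge. For $k=1,2,3,4$, the number of edges is at most $4n-8$~\cite{BSW}, $5n-10$~\cite{PT}, $5.5n-11$~\cite{PRTT} and $6n-12$~\cite{Ack}, respectively. Ackerman's proof for $k=4$ uses the discharging method of Ackerman and Tardos~\cite{AT}. B\"ungener~\cite{Bue} later shortened it, again by discharging.

For $k=5$, B\"ungener, Franz, Kaufmann and Pfister~\cite{BFKP} proved that simple drawings have at most $7(n-2)$ edges,\footnote{We refer to the revised version of~\cite{BFKP}. An earlier abstract states the constant $\frac{340}{49}$.} and they constructed examples with $6.2n-O(1)$ edges. Their proof clears a hexagon around every triangular face formed by three pairwise crossing edges and then redistributes charge in five steps. A hexagon may end up with too little charge, and much of the work is a case analysis showing that its neighbours can make up the difference.

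Bounds of this kind are closely tied to the Crossing Lemma~\cite{ACNS,Lei}. They have been used to improve its constant, and the lemma in turn bounds the density for every $k$. The recent version of Hungerl\"ander~\cite{Hun} gives $\frac14(9+3\sqrt{12k+1})\,n$ edges. For $k=5$ this is about $8.11n$, so it does not imply the bound of~\cite{BFKP}.

\textbf{Our contribution.}
In Section~\ref{sec:general} we give a new proof of the bound $7(n-2)$. It assigns no charges, does not classify the faces of the drawing, and uses no earlier density result except Euler's formula. We consider trees made of edge segments whose leaves are at vertices. The \emph{score} of a tree is three times the number of its leaves minus the number of edges it meets. A short count shows that the theorem follows if we can always find a tree of score at least~$7$. A hexagon of~\cite{BFKP} corresponds to a tree with six leaves that meets up to twelve edges, so its score may be only~$6$. Instead of looking for the missing unit in the surrounding faces, we start with a tree with three leaves and let it grow until its score is large enough.

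The idea of clearing a region by deleting all edges that enter it comes from~\cite{BFKP}, which extends an approach of \'Abrego et al.~\cite{Abr} for convex drawings. B\"ungener~\cite{Bue} describes the hexagon as a thin neighbourhood of a tree of edge segments. The pieces by which our trees grow resemble the half-edges of Pach and T\'oth~\cite{PT}. What we add is the use of trees of unbounded size, the growth argument, and the count by stars.

\section{Preliminaries}\label{sec:preliminaries}

We draw graphs on the sphere. As usual, no edge passes through a vertex, two edges meet only in proper crossings and common endpoints, and no three edges pass through one crossing. A drawing is \emph{simple} if no two edges have more than one point in common, endpoints included. Hence two crossing edges cross exactly once and have no common endpoint, and two vertices are joined by at most one edge. We use these facts without further mention.

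From now on, we regard edges as arcs without their endpoints. The crossings divide the edges into \emph{segments}. A segment contains the crossings at its ends, but no vertex. We need the following standard consequence of Euler's formula.

\begin{proposition}\label{prop:euler}
Let $M$ be a loopless multigraph on $N\ge3$ vertices, drawn without crossings so that every open disc bounded by two parallel edges contains a vertex. Then $M$ has at most $3(N-2)$ edges, and at most $2(N-2)$ edges if it is bipartite.
\end{proposition}

\begin{proof}
Make $M$ connected by adding bridges, which preserves the assumptions. Now every face has length at least $3$, and at least $4$ in the bipartite case. Apply Euler's formula.
\end{proof}

\section{General 5-planar graphs}\label{sec:general}

\begin{theorem}[\cite{BFKP}]\label{thm:main}
If a graph on $n\ge3$ vertices has a simple $5$-planar drawing $\Gamma$, then its number of edges is at most $7(n-2)$.
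\end{theorem}

A \emph{tree} in $\Gamma$ is a connected union $T$ of segments that contains no closed curve and has no dead end at a crossing. Thus every leaf of $T$ is at a vertex. Since the vertices do not belong to $T$, several leaves may be at the same vertex. An edge is \emph{covered} if it has a point in common with $T$. If $T$ has $s(T)$ leaves and covers $c(T)$ edges, its \emph{score} is
\[
\sigma(T)=3s(T)-c(T).
\]

A walk closely around $T$ visits the leaves in a cyclic order. The part of the walk between two consecutive leaves is a \emph{gap}. Suppose that both leaves of a gap are at the same vertex $x$. Then $x$ and the path of $T$ between these leaves form a closed curve, and the gap runs in one of the two open discs bounded by this curve. If that disc contains no vertex, we call it a \emph{pocket}. A tree without pockets is \emph{proper}.

\begin{lemma}\label{lem:key}
Every simple $5$-planar drawing with at least one crossing contains a proper tree of score at least $7$.
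\end{lemma}

We first derive the theorem from this lemma.

\medskip
\textbf{Counting:}
As long as the drawing has a crossing, choose a tree as in Lemma~\ref{lem:key} and delete the edges it covers, keeping all vertices. Let $T_1,\dots,T_t$ be the chosen trees, let $S$ be their total number of leaves, and let $L$ be the set of edges that remain. At most $3S-7t$ edges were deleted. Each tree is disjoint from all edges that survive its step, so the trees and the edges of $L$ are pairwise disjoint.

In each tree, contract everything except the leaf segments to one new vertex. This turns the trees into stars. Together with $L$, they form a crossing-free multigraph with $n+t$ vertices and $|L|+S$ edges. Parallel edges occur only within a star. If two of them bounded a disc without vertices, then so would two consecutive ones, and the corresponding tree would have a pocket. So Proposition~\ref{prop:euler} applies to this multigraph, and also to the bipartite one obtained by omitting $L$:
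\[
|L|+S\le 3(n+t-2),\qquad S\le 2(n+t-2).
\]
The number of edges of $\Gamma$ is therefore at most
\[
|L|+3S-7t=(|L|+S)+2S-7t\le 7(n+t-2)-7t=7(n-2).
\]
It remains to prove Lemma~\ref{lem:key}.

\medskip
\textbf{Growing:}
Let $T$ be a proper tree. Let $e$ be a covered edge and $x$ an endpoint of $e$ such that the segment of $e$ at $x$ is not in $T$. Follow $e$ from $x$ until it first reaches $T$. The open arc traversed is a \emph{tail} of $e$. It \emph{starts} in a gap of $T$, at a crossing called its \emph{root}, and it \emph{ends} at~$x$. Adding a tail $\ell$ gives a tree $T+\ell$, in which this gap is split in two by a new leaf.

The tail $\ell$ is \emph{open} if $T+\ell$ is proper, and \emph{closed} otherwise. A closed tail creates a pocket in one of the two new gaps, so it ends at the vertex of a leaf of its gap. The \emph{cost} of $\ell$ is the number of uncovered edges that cross it. The root is one of the at most five crossings of $e$, so
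\[
\sigma(T+\ell)=\sigma(T)+3-\operatorname{cost}(\ell)\qquad\text{and}\qquad \operatorname{cost}(\ell)\le4 .
\]

A \emph{leg} of $T$ is an open piece of a single edge that lies in $T$, ends in a leaf and contains no branching point of $T$. In particular, $\ell$ is a leg of $T+\ell$. A \emph{comb} consists of three open tails that start in the same gap, do not cross each other and end at distinct vertices. We list its tails in their order along the gap. Figure~\ref{fig:cases} illustrates the arguments below.

\begin{proposition}\label{prop:tails}
Let $T$ be a proper tree.
\begin{enumerate}
\item[(i)] If two open tails $\ell,\ell'$ do not cross and end at different vertices, then $\ell'$ is an open tail of $T+\ell$.
\item[(ii)] If a tail $\ell'$ starts into the pocket of a closed tail $\ell$ and does not cross $\ell$, then $\ell'$ is closed and ends at the same vertex as $\ell$.
\item[(iii)] A closed tail with its root on a leg $\ell$ forms its pocket with the other leaf of its gap, not with the leaf of $\ell$. Among the edges that meet $T$ only in one point of $\ell$, at most one has no open tail.
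\item[(iv)] If $\ell_1,\ell_2,\ell_3$ is a comb and an uncovered edge $h$ crosses $\ell_2$ but neither $\ell_1$ nor $\ell_3$, then $h$ has two open tails in $T+\ell_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) A gap of $T+\ell+\ell'$ either lies between the two new leaves, which are at different vertices, or is a gap of $T+\ell$ or of $T+\ell'$. In neither case does it have a pocket.

(ii) The tail $\ell'$ cannot leave the pocket, so it ends at the only vertex on the boundary and cuts off a smaller pocket.

(iii) An edge that crosses $\ell$ is not incident to the vertex at which $\ell$ ends. This gives the first claim. Hence, if such an edge meets $T$ nowhere else and both its tails are closed, it joins the vertices of the two leaves next to the leaf of $\ell$. There is at most one such edge.

(iv) By (i), $\ell_1$ and $\ell_3$ are open in $T+\ell_2$. They start in the two gaps at the leaf of $\ell_2$, as do the two tails of $h$. If a tail of $h$ were closed, then by (iii) $\ell_1$ or $\ell_3$ would start into its pocket, contradicting (ii).
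\end{proof}

\begin{figure}[t]
\centering
\begin{subfigure}[b]{.29\textwidth}
\centering
\begin{tikzpicture}[scale=.75]
\fill[gray!25] (0,1.7)--(2,0)--(0,-.5)--cycle;
\draw[tr] (-2,0)--(0,-.5)--(2,0) (0,-.5)--(0,3);
\draw (2,0)--(-1.4,2.89) (-2,0)--(2.4,1.32) (-2,0)--(2,2.2);
\foreach \p in {(-2,0),(2,0),(0,3),(-1.4,2.89),(2.4,1.32),(2,2.2)} \node[vx] at \p {};
\node at (.3,2.5) {$\ell$};
\node at (-1.2,2.3) {$g$};
\node at (2.1,.85) {$g'$};
\node at (1.4,2.3) {$g''$};
\end{tikzpicture}
\subcaption{}
\end{subfigure}\hfill
\begin{subfigure}[b]{.29\textwidth}
\centering
\begin{tikzpicture}[scale=.75]
\draw[tr] (-2.2,0)--(2.2,0) (0,0)--(0,2.9);
\draw (-1,0)--(-1.6,2.4) (1,0)--(1.6,2.4) (-.9,2)--(.9,2);
\foreach \p in {(-2.2,0),(2.2,0),(0,2.9),(-1.6,2.4),(1.6,2.4),(-.9,2),(.9,2)} \node[vx] at \p {};
\node at (-1.65,1) {$\ell_1$};
\node at (.35,1) {$\ell_2$};
\node at (1.65,1) {$\ell_3$};
\node at (.5,2.3) {$h$};
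\path (0,-.5);
\end{tikzpicture}
\subcaption{}
\end{subfigure}\hfill
\begin{subfigure}[b]{.39\textwidth}
\centering
\begin{tikzpicture}[scale=.7]
\fill[gray!25] (0,0)--(-.6,0)--(-1.754,1.923)--(0,2.8)--cycle;
\draw (0,-1)--(-3.2,1) (0,-1)--(-2.1,2.5) (0,-1)--(0,2.8) (0,-1)--(2.1,2.5) (0,-1)--(3.2,1) (0,2.8)--(2.6,1.5);
\draw[tr] (-3,0)--(3,0) (0,-1)--(0,0) (-.6,0)--(-2.1,2.5) (0,2.8)--(-2.6,1.5);
\foreach \p in {(0,-1),(-3,0),(3,0),(-3.2,1),(3.2,1),(-2.1,2.5),(2.1,2.5),(0,2.8),(-2.6,1.5),(2.6,1.5)} \node[vx] at \p {};
\node at (.45,-1.15) {$u$};
\node at (-3,-.4) {$a$};
\node at (3,-.4) {$b$};
\node at (2.2,-.35) {$f$};
\node at (-2.3,2.85) {$x_2$};
\node at (0,3.15) {$x_3$};
\node at (2.3,2.85) {$x_4$};
\node at (-1.1,2.65) {$h_2$};
\node at (1.1,2.65) {$h_4$};
\node at (-1.55,.85) {$\ell_2$};
\node at (.35,1.3) {$\ell_3$};
\node at (1.55,.85) {$\ell_4$};
\end{tikzpicture}
\subcaption{}
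\end{subfigure}
\caption{Trees are drawn heavy and pockets gray. (a) The last case of Lemma~\ref{lem:grow}(A). (b) The situation of Proposition~\ref{prop:tails}(iv). (c) The tree $T_2$ in the proof of Lemma~\ref{lem:key}, with $\ell_3$ closed.}
\label{fig:cases}
\end{figure}

We say that $T$ \emph{can gain} $k$ if it is contained in a proper tree of score at least $\sigma(T)+k$. Adding a single tail may lower the score by one. The next lemma shows that such a loss can always be recovered. Items (i)--(iv) refer to Proposition~\ref{prop:tails}.

\begin{lemma}\label{lem:grow}
Let $T$ be a proper tree.
\begin{enumerate}
\item[(A)] If $T$ has an open tail, then $T$ can gain $2$.
\item[(B)] If $T$ has a comb, then $T$ can gain $3$.
\item[(C)] If some edge meets $T$ in only one point and has two open tails, then $T$ can gain $4$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove the three statements together, by induction on the number of segments outside $T$. They will be applied only to strictly larger trees.

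\smallskip\noindent\emph{(A)} Add an open tail $\ell$. If its cost is at most $1$, we have gained $2$. If its cost is $2$ or $3$, the score has not dropped and by (iii) a newly covered edge has an open tail, so (A) applies to $T+\ell$.

Let the cost be $4$. We must show that $T+\ell$ can gain $3$. By (iii), three of the newly covered edges have an open tail. By (C), we may assume that each of them has exactly one. If these open tails start in the same gap, then by (iii) the three closed tails end at a common vertex. The open tails then form a comb, and (B) applies.

Otherwise, one edge $g$ has its open tail on one side of $\ell$, and two edges $g',g''$ have theirs on the other side. Of $g$ and $g'$, consider the one that crosses $\ell$ closer to the leaf of $\ell$. By (iii), the open tail of the other edge starts into the pocket of its closed tail, and by (ii) it crosses this closed tail. So $g$ and $g'$ cross. It follows that their open tails do not cross and end at different vertices. In the same way, $g$ crosses $g''$. Now $g$ crosses three covered edges, so its open tail has cost at most $2$, and adding it gains at least $1$. The open tail of $g'$ stays open by (i), so (A) gains another $2$.

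\smallskip\noindent\emph{(B)} Let $\ell_1,\ell_2,\ell_3$ be a comb. If some uncovered edge crosses $\ell_2$ but neither $\ell_1$ nor $\ell_3$, add $\ell_2$. By (iv) and (C), we gain at least $-1+4=3$.

Otherwise add all three tails, which is possible by (i). Every newly covered edge crosses $\ell_1$ or $\ell_3$, so there are at most eight of them and we have gained at least $1$. If the new tree has an open tail, (A) gains another $2$. Suppose that it has none. Let $x_i$ be the vertex at which $\ell_i$ ends, and let $w$ be the vertex of the leaf that follows $\ell_3$. Consider a newly covered edge that does not cross $\ell_1$, and hence crosses $\ell_3$. If it does not cross $\ell_2$, it is $x_2w$ by (iii). If it crosses $\ell_2$, then one of its tails ends at $x_1$ or $x_3$ and the other at $x_2$ or $w$. As it is incident to neither $x_2$ nor $x_3$, it is $x_1w$. So at most $4+2$ edges are newly covered, and we have already gained $3$.

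\smallskip\noindent\emph{(C)} Add both tails, which is possible by (i). Together they cost at most $4$. If they cost at most $2$, we have gained $4$. Otherwise we have gained at least $2$, and two newly covered edges cross the same new leg. By (iii), one of them has an open tail, so (A) gains another $2$.
\end{proof}

\textbf{Starting:}
Lemma~\ref{lem:grow} reduces Lemma~\ref{lem:key} to the choice of a first tree.

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $e$ be a crossed edge, let $u$ be an endpoint of $e$, and let $f=ab$ be the first edge that crosses $e$ as seen from $u$. Let $T_0$ consist of $f$ and the segment of $e$ at $u$. Its leaves are at the distinct vertices $u,a,b$, so it is proper. If $r\le5$ edges cross $f$, then
\[
\sigma(T_0)=9-(r+1)=8-r .
\]
Each of these $r$ edges has a \emph{far tail}, which starts in the gap between $a$ and $b$. Far tails are open, because they end at neither $a$ nor $b$. If one of the edges has a second open tail, then (C) gives a score of at least $7$. So we may assume that for all of them the other end is at $u$. Then the far tails do not cross and end at distinct vertices. We reach score $7$ by (A) if $r\le3$, and by (B) if $r=4$. As $e$ and $u$ were arbitrary, we may assume the following.
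\begin{enumerate}
\item[$(*)$] For every crossed edge and each of its endpoints $x$, the first edge that crosses it as seen from $x$ is crossed by exactly five edges, all incident to $x$.
\end{enumerate}

Fix $T_0$ as above, so $\sigma(T_0)=3$. Let $ux_1,\dots,ux_5$ be the edges that cross $f$, in order from $a$ to $b$, and let $\ell_1,\dots,\ell_5$ be their far tails. For $i=2,3,4$, let $h_i$ be the first edge that crosses $ux_i$ as seen from $x_i$. By $(*)$, all edges that cross $h_i$ are incident to $x_i$. Hence $h_i\ne f$, the edge $h_i$ is uncovered, and it crosses $\ell_i$ but no other $\ell_j$. By (iv), it has two open tails in $T_0+\ell_i$. Adding them gives a proper tree $T_i$ with $\sigma(T_i)\ge3-1+2=4$.

If $\ell_3$ has cost at most $3$, then $\sigma(T_0+\ell_3)\ge3$ and (C) finishes the proof. So let $K$ be the set of the four edges that cross $\ell_3$.

In $T_2$, the tails $\ell_3,\ell_4,\ell_5$ start in the gap between a leaf of $h_2$ and $b$, and none of them ends at $b$. If $\ell_4$ or $\ell_5$ were closed, then $\ell_3$ would start into its pocket and, by (ii), end at the same vertex. So $\ell_4$ and $\ell_5$ are open. If $\ell_3$ is open as well, then (B) finishes the proof. We may therefore assume that $\ell_3$ is closed in $T_2$ and, by symmetry, in $T_4$.

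The pocket of $\ell_3$ in $T_2$ is bounded by $\ell_3$ and parts of $f$, $\ell_2$ and $h_2$. Every edge of $K$ enters this pocket. It cannot end at $x_3$, and it is not one of the edges $ux_j$ that cross $f$. So it crosses $\ell_2$ or $h_2$, and in particular it is covered by $T_2$. By $(*)$, it crosses $\ell_2$ or is incident to $x_2$. Symmetrically, it crosses $\ell_4$ or is incident to $x_4$. At most one edge joins $x_2$ and $x_4$, so at least three edges of $K$ cross $\ell_2$ or $\ell_4$. By symmetry, we may assume that two of them cross $\ell_4$. Then $\ell_4$ has cost at most $2$ in $T_2$, so $\sigma(T_2+\ell_4)\ge5$. The tail $\ell_5$ stays open by (i), and (A) gives a score of at least $7$.
\end{proof}

With Lemma~\ref{lem:key}, the proof of Theorem~\ref{thm:main} is complete.

\section{Conclusions and Open Problems}

We have derived the bound $7(n-2)$ from Euler's formula and a rule for growing trees. The counting step does not use $5$-planarity, and it works with other weights. Let $\lambda\ge1$, and consider a class of drawings that is closed under deleting edges. If every drawing in the class that has a crossing contains a proper tree with $\lambda s(T)-c(T)\ge2\lambda+1$, then the same count gives at most $(2\lambda+1)(n-2)$ edges. This suggests some questions.

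\begin{itemize}
\item Do simple $5$-planar drawings contain such trees for some $\lambda<3$? This would narrow the gap to the lower bound $6.2n-O(1)$ of~\cite{BFKP}.
\item Do simple $4$-planar drawings contain such trees for $\lambda=\frac52$? This would give the bound $6(n-2)$ of~\cite{Ack} for these drawings without discharging.
\item Can the growth argument be adapted to drawings that are not simple, which~\cite{Bue} handles for $k=4$?
\end{itemize}

\end{document}
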